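\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\TOB}{\mathrm{TOB}}
\newcommand{\WAP}{\mathrm{WAP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Eds}{E_{\mathrm{ds}}}
\newcommand{\Efl}{E_{\mathrm{fl}}}
\DeclareMathOperator{\ocl}{ocl}
\DeclareMathOperator{\wcl}{wcl}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\numberwithin{equation}{section}
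\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Discrete spectrum in Kaplansky--Banach modules]{Discrete spectrum and the Jacobs--de~Leeuw--Glicksberg decomposition in Kaplansky--Banach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase and Kreidler characterized measure-preserving extensions with discrete spectrum by the total order-boundedness of orbits, and asked whether the characterization holds for all dynamical systems on Kaplansky--Hilbert modules. We show that it does, and that no inner product is needed: it holds for isometric covariant actions of arbitrary groups on Kaplansky--Banach modules over arbitrary Stone algebras. Moreover, the almost periodic vectors are exactly the norm limits of vectors from invariant submodules of finite rank. In the Hilbert case we obtain an estimate with optimal constant. Finally, we prove a Jacobs--de~Leeuw--Glicksberg decomposition for weakly almost periodic systems on Kaplansky--Banach modules, and in particular for all systems on reflexive modules.
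\end{abstract}

\maketitle

\section{Introduction}

The structure theory of Furstenberg \cite{Fur77,Fur81} and Zimmer \cite{Zim76} describes the structured part of an extension $\mathrm X|\mathrm Y$ of measure-preserving systems in two ways. One uses invariant modules of finite rank (\emph{discrete spectrum}), the other conditionally precompact orbits (\emph{compactness}). That the two descriptions agree is classical under separability assumptions, and was shown by Jamneshan \cite{Jam23} for arbitrary groups and probability spaces.

Edeko, Haase and Kreidler \cite{EHK24} derived the Furstenberg--Zimmer dichotomy from a decomposition theorem for \emph{KH-dynamical systems}, that is, covariant unitary group actions on Kaplansky--Hilbert modules. Such a system need not have an invariant measure on its base, which is useful for nonsingular and stationary actions \cite{Ede22}. Haase and Kreidler \cite{HK26} then supplied the matching compactness notions. With them one can form three submodules
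\[ \FM\subseteq\AP\subseteq\TOB, \]
consisting of the vectors that lie in an invariant submodule of finite rank, that have a uniformly totally order-bounded orbit, and that have a totally order-bounded orbit, respectively. Their main theorem \cite[Thm.~3.6]{HK26} shows that in the module $\mathrm L^2(\mathrm X|\mathrm Y)$ of a measure-preserving extension all three have the same closure. Its proof uses the unitary action on the Hilbert space $\mathrm L^2(\mathrm X)$, and they left open whether compactness implies discrete spectrum for general KH-dynamical systems \cite[Rem.~3.8]{HK26}. We answer this question affirmatively, and we extend both their characterization and the decomposition of \cite{EHK24} to Kaplansky--\emph{Banach} modules.

\medskip
Section~\ref{s.inv} contains the tools, in particular a fixed point theorem for totally order-bounded convex sets (Proposition~\ref{p.fix}). General facts about modules over Stone algebras are deferred to Appendix~\ref{s.app}.

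Section~\ref{s.cpt} treats compact systems. We first show that an invariant subset of a Kaplansky--Hilbert module which is close to some submodule of finite rank is also close to an invariant one, and we determine the best constant (Proposition~\ref{p.hilbert}). This leads to the first main result, Theorem~\ref{t.main}: for every dynamical system on a Kaplansky--Banach module,
\[ \AP=\overline{\FM}^{\,\norm{\cdot}}\qquad\text{and}\qquad \ocl(\FM)=\ocl(\AP)=\ocl(\TOB), \]
where $\ocl$ denotes order-closure. The second formula settles the question above (Corollary~\ref{c.main}). The first sharpens \cite[Thm.~3.6]{HK26} even for measure-preserving extensions.

In Section~\ref{s.wap} we identify a complement of the discrete spectrum part $\Eds=\ocl(\FM)$. The second main result, Theorem~\ref{t.jdlg}, states that
\[ E=\Eds\oplus\Efl, \]
with $\Efl$ the set of flight vectors, whenever the weakly almost periodic vectors are order-dense. This applies, for instance, to every measurable cocycle of isometries of a separable reflexive Banach space over a nonsingular action.

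\medskip
The following results and ideas come from earlier work. Over the algebra $\CC$, Theorem~\ref{t.main} reduces to a standard consequence of the Peter--Weyl theorem, and Theorem~\ref{t.jdlg} to the group case of the theorem of Jacobs \cite{Jac56} and de~Leeuw--Glicksberg \cite{dLG61}. For Kaplansky--Hilbert modules the splitting is that of \cite{EHK24}, with a different description of the second summand. The closest Banach-valued results known to us are the Peter--Weyl theorems for compact transitive groupoids \cite{EK20} and for compact group bundles \cite{EJK23}. They yield norm density of finitely generated invariant modules for certain topological extensions, under ergodicity assumptions that we do not make.

As to the methods, averaging by elements of minimal norm goes back to Alaoglu and Birkhoff \cite{AB40}, and applying it to a projection before taking a spectral cut-off is familiar from Popa's work \cite{Pop06}. Here we minimize a lattice-valued norm over a set that is convex with respect to coefficients from the algebra, so no measure is required. Proposition~\ref{p.fix} is a module version of Kakutani's fixed point theorem, proved with the centers of Brodski\u{\i} and Mil'man \cite{BM48}. Section~\ref{s.wap} adapts the fragmentability approach to Ryll-Nardzewski's theorem \cite{NA67,GM10} and, like \cite{EJK23}, uses Gleason's theorem to find continuous sections.

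\section{Invariant Totally Order-Bounded Sets}\label{s.inv}

Throughout, $G$ is a group, $\A=\mathrm C(\Om)$ is a Stone algebra with Boolean algebra of idempotents $\B$, and $S=(S_t)_{t\in G}$ is an action of $G$ on $\A$ by $*$-automorphisms. Scalars are identified with constant functions, and $\veps$ denotes a positive real number. Suprema and infima are taken in the lattice of real elements of $\A$. Finite ones are computed pointwise and written as $\max$ and $\min$.

\begin{definition}
A \textbf{KB-dynamical system} $(E;T)$ is a Kaplansky--Banach module $E$ over $\A$ with a linear action $T=(T_t)_{t\in G}$ of $G$ such that
\[ T_t(\lambda x)=(S_t\lambda)\,T_tx,\qquad \abs{T_tx}=S_t\abs{x}\qquad(t\in G,\ \lambda\in\A,\ x\in E). \]
It is a \textbf{KH-dynamical system} if $E$ is a Kaplansky--Hilbert module.
\end{definition}

An action satisfying only $\abs{T_tx}\le c\,S_t\abs x$ for a constant $c$ is covered by passing to the equivalent lattice-norm $\sup_tS_t^{-1}\abs{T_tx}$.

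Let $(E;T)$ be a KB-dynamical system. An $\A$-valued seminorm $\rho$ on $E$ (see Appendix~\ref{s.app}) is \textbf{covariant} if $\rho(T_tx)=S_t\rho(x)$ for all $t$ and $x$. An \textbf{invariant partition} is a countable partition of unity in $\B$ whose members are fixed by $S$. For a nonempty bounded set $M\subseteq E$ put
\[ \chi_\rho(M):=\inf_F\,\sup_{x\in M}\,\min_{y\in F}\rho(x-y), \]
where $F$ runs through the nonempty finite subsets of $E$. We call $M$ \textbf{totally order-bounded} for $\rho$ if $\chi_\rho(M)=0$. Elements $y_1,\dots,y_n\in E$ form an \textbf{$\veps$-net} of length $n$ for $M$ if $\min_j\rho(x-y_j)\le\veps$ for all $x\in M$. If $M$ has an $\veps$-net for each $\veps$, it is \textbf{uniformly totally order-bounded}. When no seminorm is mentioned we mean $\rho=\abs{\cdot}$, and these are then the notions of \cite[Def.~2.1]{HK26}.

An estimate $\min_j\rho(x-y_j)\le a$ valid for all $x\in M$ remains valid on $\mix(M)$ and on $\ocl(M)$. So these three sets have the same nets and the same value of $\chi_\rho$.

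\begin{lemma}\label{l.nets}
Let $\rho$ be a seminorm on $E$ and let $M\subseteq E$ be nonempty and bounded.
\begin{enumerate}[(a)]
\item If $M$ has an $\veps$-net of length $n$, then it has a $3\veps$-net of length $n$ in $\mix(M)$.
\item Suppose that $\rho$ is covariant and that $M$ is invariant and totally order-bounded for $\rho$. Then for each $\veps$ there is an invariant partition $(q_n)_{n\in\N}$ such that $q_nM$ has an $\veps$-net of length $n$ in $\mix(q_nM)=q_n\mix(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z_1,\dots,z_n$ be an $\veps$-net. Lemma~\ref{l.app}(a) gives $y_j\in\mix(M)$ such that $\rho(z_j-y_j)\le\rho(z_j-x)+\veps$ for all $x\in M$. Then $\rho(x-y_j)\le2\rho(x-z_j)+\veps$.

(b) Let $\mathcal P_n$ be the set of $p\in\B$ such that $pM$ has an $\veps$-net of length $n$ in $p\mix(M)$. With $p$ it contains all smaller idempotents. By disjointifying and mixing the nets we see that $p_n:=\bigvee\mathcal P_n$ belongs to $\mathcal P_n$. Since $S_t\mathcal P_n=\mathcal P_n$ for all $t$, each $p_n$ is fixed by $S$. The sequence $(p_n)_n$ is increasing.

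For finite $F$ let $h_F:=\sup_{x\in M}\min_{y\in F}\rho(x-y)$. By (a), the closure of $[h_F<\veps/3]$ belongs to $\mathcal P_{\#F}$. As $\inf_Fh_F=0$, these sets have dense union, so $\bigvee_np_n=1$. Take $q_n:=p_n-p_{n-1}$, where $p_0:=0$.
\end{proof}

A submodule $L\subseteq E$ has \textbf{rank at most $n$} if $L=\ocl(\A x_1+\dots+\A x_n)$ for some $x_1,\dots,x_n\in E$. Part (a) of the next lemma extends \cite[Prop.~2.5]{HK26} from Hilbert to Banach modules.

\begin{lemma}\label{l.rank}
\leavevmode
\begin{enumerate}[(a)]
\item A submodule of rank at most $n$ is algebraically generated by $n$ elements, and its nonempty bounded subsets are uniformly totally order-bounded.
\item The order-closed $\A$-convex hull of a totally order-bounded set is totally order-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite net of the unit disc, viewed as a set of constant functions, is a net for the unit ball of $\A$. Hence the set $Z_F:=\{\sum_{y\in F}\lambda_yy : \lambda_y\in\A,\ \abs{\lambda_y}\le1\}$ is uniformly totally order-bounded for each finite $F\subseteq E$.

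(a) We use induction, the case $n=0$ being trivial. Write $L=\ocl(L'+\A x)$ with $L'$ of rank at most $n-1$. Let $a:=\dist(x,L')$, and split the support $p$ of $a$ into disjoint idempotents $p_k$, $k\in\N$, such that $a\ge1/k$ on $p_k$. Choose $y_k\in L'$ with $\abs{x-y_k}\le a+1/k$. Let $e\in L$ be the mixing that equals $a^{-1}(x-y_k)$ on $p_k$ and $0$ on $1-p$. Then
\[ \abs e\le2p,\qquad\dist(e,L')=p,\qquad x-ae\in L'. \]
If $z=y+\lambda e$ with $y\in L'$ and $\lambda\in p\A$, then $\abs\lambda=\dist(z,L')\le\abs z$ and so $\abs y\le3\abs z$. Therefore $L'+\A e$ is order-complete, and hence equal to $L$. The same estimates show that the unit ball of $L$ lies in the sum of $Z_{\{e\}}$ and a bounded subset of $L'$.

(b) Let $M$ be totally order-bounded and $h_F:=\sup_{x\in M}\min_{y\in F}\abs{x-y}$. Each $x\in M$ is within distance $h_F$ of a mixing of elements of $F$. So $M$ lies in the $\A$-convex set $Z_F+\{z:\abs z\le h_F\}$, and its order-closed $\A$-convex hull $C$ satisfies $\chi(C)\le h_F$. Now take the infimum over $F$.
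\end{proof}

\begin{proposition}\label{p.fix}
Every nonempty, invariant, order-closed, $\A$-convex and totally order-bounded set $C\subseteq E$ contains a fixed point of $T$.
\end{proposition}

\begin{proof}
Call a set with these five properties admissible. It suffices to show that, for each $\veps$, every admissible set $C$ has an admissible subset of norm diameter at most $4\veps$. Indeed, we then obtain a decreasing sequence of nonempty invariant norm-closed sets with diameters tending to $0$. Its intersection is a single point, which is fixed.

Choose $(q_n)_n$ for $C$ and $\veps$ as in Lemma~\ref{l.nets}(b). Each $q_nC$ is admissible; it is order-closed because it equals $\{x\in q_nE: x+(1-q_n)x_0\in C\}$ for any $x_0\in C$. Let $D\subseteq q_nC$ be admissible with diameter at most $d$, where $d\ge4\veps$. By Lemma~\ref{l.nets}(a), $D$ has a $3\veps$-net $y_1,\dots,y_n\in D$. The barycenter $b:=\frac1n\sum_jy_j\in D$ satisfies
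\[ \abs{b-y}\le\frac{(n-1)d+3\veps}{n}\le d-\frac{\veps}{n}\qquad(y\in D). \]
Hence $\{z\in D:\abs{z-y}\le d-\veps/n\text{ for all }y\in D\}$ is admissible, and its diameter is at most $d-\veps/n$. Finitely many such steps produce an admissible set $C_n\subseteq q_nC$ of diameter at most $4\veps$. The set $\{x\in C:q_nx\in C_n\text{ for all }n\}$ is nonempty by mixing. It is admissible and has diameter at most $4\veps$.
\end{proof}

\section{Compact Systems}\label{s.cpt}

We now compare invariant submodules of finite rank with totally order-bounded orbits. The terminology follows \cite{EHK24,HK26}.

\begin{definition}
For a KB-dynamical system $(E;T)$ write $T_Gx:=\{T_tx:t\in G\}$ and
\begin{align*}
\FM&:=\textstyle\bigcup\{L: L\text{ is an invariant submodule of finite rank}\},\\
\AP&:=\{x\in E: T_Gx\text{ is uniformly totally order-bounded}\},\\
\TOB&:=\{x\in E: T_Gx\text{ is totally order-bounded}\}.
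\end{align*}
The \textbf{discrete spectrum part} is $\Eds:=\ocl(\FM)$. The system has \textbf{discrete spectrum} if $\Eds=E$, and it is \textbf{compact} if $\AP$ is order-dense in $E$.
\end{definition}

Both $\FM$ and $\Eds$ are invariant submodules, and $\FM\subseteq\AP\subseteq\TOB$ by Lemma~\ref{l.rank}(a). For the reverse direction we begin with Hilbert modules, where information at a single scale is enough.

\begin{proposition}\label{p.hilbert}
Let $(E;T)$ be a KH-dynamical system, $M\subseteq E$ an invariant set, $\delta\ge0$ and $n\in\N$. Suppose that some submodule $L$ of rank at most $n$ satisfies $\dist(x,L)\le\delta$ for all $x\in M$. Then for every integer $m\ge n$ there is an invariant submodule $L'$ of rank at most $m$ with
\[ \dist(x,L')\le\Bigl(\frac{m+1}{m+1-n}\Bigr)^{1/2}\delta\qquad(x\in M). \]
\end{proposition}

\begin{proof}
Let $C$ be the set of all $A\in\HS(E)$ such that
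\begin{enumerate}[(1)]
\item $0\le(Ax|x)\le\abs x^2$ for all $x\in E$;
\item $\sum_j(Ae_j|e_j)\le n$ for every finite suborthonormal system $(e_j)_j$;
\item $((I-A)x|x)\le\delta^2$ for all $x\in M$.
\end{enumerate}
The orthogonal projection onto $L$ lies in $C$, with (2) following from Bessel's inequality. The set $C$ is $\A$-convex and order-closed. It is invariant under $A\mapsto T_tAT_t^{-1}$, and $\abs{T_tAT_t^{-1}}_{\HS}=S_t\abs A_{\HS}$. Thus $a:=\inf_{A\in C}\abs A_{\HS}^2$ is fixed by $S$.

Since $C$ is closed under finite mixings, the set $\{\abs A_{\HS}^2:A\in C\}$ is directed downwards. The parallelogram law gives
\[ \abs{A_1-A_2}_{\HS}^2\le2\bigl(\abs{A_1}_{\HS}^2-a\bigr)+2\bigl(\abs{A_2}_{\HS}^2-a\bigr)\qquad(A_1,A_2\in C). \]
As $\HS(E)$ is order-complete, there is exactly one $A\in C$ with $\abs A_{\HS}^2=a$. By uniqueness it commutes with all $T_t$, and by (1) it is self-adjoint.

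Put $\theta:=n/(m+1)<1$ and $B:=(A-\theta I)^+$. This operator is a norm limit of polynomials in $A$, so it commutes with all $T_t$. Hence $L':=(\ker B)^\perp$ is an invariant order-closed submodule. The orthogonal projection $R$ onto $\ker B$ commutes with $A$, and $A-\theta I\le B$. For $x\in M$ we obtain
\[ (1-\theta)\abs{Rx}^2\le((I-A)Rx|Rx)\le((I-A)x|x)\le\delta^2. \]
Since $\dist(x,L')=\abs{Rx}$, this is the asserted estimate.

It remains to bound the rank. By normalizing and mixing, one finds in every order-closed submodule $N$ an element $e$ such that $\abs e\in\B$ and $\abs e\,y=y$ for all $y\in N$. Choose $e_1,\dots,e_{m+1}$ successively, $e_j$ being such an element of $L'\cap\{e_1,\dots,e_{j-1}\}^\perp$. Then $\abs{e_1}\ge\dots\ge\abs{e_{m+1}}=:p$. The range of $(A-\theta I)^-$ lies in $\ker B$, so $(Ae|e)=\theta\abs e^2+(Be|e)$ for $e\in L'$. Now (2) yields
\[ np\ge p\sum_{j=1}^{m+1}(Ae_j|e_j)=np+p\sum_{j=1}^{m+1}(Be_j|e_j). \]
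As $B\ge0$, it follows that $e_{m+1}\in\ker B\cap L'=\{0\}$. Therefore $L'\cap\{e_1,\dots,e_m\}^\perp=\{0\}$, that is, $L'=\A e_1+\dots+\A e_m$.
\end{proof}

\begin{example}
The constant is optimal for all $m\ge n$. Take $\A=\CC$ and $E=\CC^{m+1}$, let $G$ be generated by the permutation matrices and the diagonal unitary matrices, and let $M$ be the orbit of a standard basis vector. If $L$ is spanned by $n$ vectors of the discrete Fourier basis, then $\dist(x,L)^2=1-n/(m+1)$ for all $x\in M$. The action is irreducible, so the only choice for $L'$ is $\{0\}$, and $\dist(x,L')=1$.
\end{example}

For Banach modules we use the fixed point theorem to construct an auxiliary KH-dynamical system.

\begin{proposition}\label{p.banach}
Let $(E;T)$ be a KB-dynamical system and let $M$ be an invariant, totally order-bounded subset of the unit ball. Suppose that $M$ has an $\veps$-net of length $n$ and an $\frac{\veps^2}{2n}$-net of length $m$, both in $\mix(M)$. Then there is an invariant submodule $L$ of rank at most $2m-1$ with $\dist(x,L)\le3\veps$ for all $x\in M$.
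\end{proposition}

\begin{proof}
We may assume $M=\mix(M)$. Let $y_1,\dots,y_n$ and $z_1,\dots,z_m$ be the two nets, and define
\[ \kappa(x,y):=\min\bigl\{1,(2-\abs{x-y}/\veps)^+\bigr\}\in\A\qquad(x,y\in M). \]
Then $\kappa$ is symmetric, $\kappa(T_tx,T_ty)=S_t\kappa(x,y)$, and $\abs{\kappa(x,y)-\kappa(z,y)}\le\abs{x-z}/\veps$.

\step{Step 1: Averaging.}
Let $W$ be the module of all triples $(g,w,v)$ of bounded maps
\[ g\colon M\times M\to\A,\qquad w\colon M\to\A,\qquad v\colon M\to E. \]
With the supremum of the lattice-norms of all values, $W$ is a Kaplansky--Banach module. It becomes a KB-dynamical system if $t\in G$ acts by $T_t^{-1}$ on the arguments and by $S_t$ or $T_t$ on the values. For $y\in M$ let $\Phi(y)\in W$ be the triple
\[ g(x,z)=\kappa(x,y)\kappa(z,y),\qquad w(x)=\kappa(x,y),\qquad v(x)=\kappa(x,y)\,y. \]
The map $\Phi$ is equivariant, and $\abs{\Phi(y)-\Phi(y')}\le(1+2/\veps)\abs{y-y'}$. Applying it to the nets provided by Lemma~\ref{l.nets}(b) shows that the invariant set $\Phi(M)$ is totally order-bounded.

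Let $C$ consist of those triples in the order-closed $\A$-convex hull of $\Phi(M)$ for which $w(x)\ge1/n$ for all $x\in M$. This set contains $\frac1n\sum_j\Phi(y_j)$. By Lemma~\ref{l.rank}(b) and Proposition~\ref{p.fix} it contains a fixed point $(g,w,v)$. In particular,
\begin{equation}\label{e.cov}
g(T_tx,T_tz)=S_tg(x,z),\qquad v(T_tx)=T_tv(x).
\end{equation}
Moreover, $g$ is real and symmetric, and for $x,z\in M$ and finitely many $x_i\in M$, $\lambda_i\in\A$ we have
\begin{gather}
\abs{v(x)-w(x)x}\le2\veps\,w(x),\label{e.a}\\
\Bigl|\sum_i\lambda_iv(x_i)\Bigr|^2\le\sum_{i,j}\lambda_i\overline{\lambda_j}\,g(x_i,x_j),\label{e.b}\\
g(x,x)-2g(x,z)+g(z,z)\le\abs{x-z}^2/\veps^2.\label{e.c}
\end{gather}
Indeed, these conditions hold for each $\Phi(y)$, and they are preserved by $\A$-convex combinations and order-limits.

\step{Step 2: The auxiliary system.}
On the free $\A$-module with generators $h_x$, $x\in M$, define a sesquilinear form by $(h_x|h_z):=g(x,z)$. It is positive by \eqref{e.b}. Dividing out the null vectors and taking the order-completion gives a Kaplansky--Hilbert module $H$. By \eqref{e.cov} and \eqref{e.b}, the formulas
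\[ U_t(\lambda h_x):=(S_t\lambda)\,h_{T_tx},\qquad J(\lambda h_x):=\lambda v(x) \]
define a KH-dynamical system $(H;U)$ and an $\A$-linear map $J\colon H\to E$ with $\abs{Jh}\le\abs h$ and $JU_t=T_tJ$.

The set $\{h_x:x\in M\}$ is invariant. By \eqref{e.c}, its elements are within distance $\veps/(2n)$ of the submodule generated by $h_{z_1},\dots,h_{z_m}$. Proposition~\ref{p.hilbert} gives an invariant submodule $L_0\subseteq H$ of rank at most $2m-1$ with
\[ \dist(h_x,L_0)\le\sqrt2\,\frac{\veps}{2n}\le\veps\,w(x)\qquad(x\in M). \]
Then $L:=\ocl(JL_0)$ is invariant, has rank at most $2m-1$, and satisfies $\dist(v(x),L)\le\veps\,w(x)$. With \eqref{e.a} we get $w(x)\dist(x,L)\le3\veps\,w(x)$, and we may divide by $w(x)\ge1/n$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t.main}
For every KB-dynamical system $(E;T)$ the following statements hold.
\begin{enumerate}[(a)]
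\item $\AP$ is the norm closure of $\FM$.
\item A vector $x$ lies in $\TOB$ if and only if for each $\veps$ there are an invariant partition $(q_n)_n$ and vectors $x_n\in\FM$ with $q_n\abs{x-x_n}\le\veps$ for all $n$. In particular, $\TOB=\AP$ if $0$ and $1$ are the only idempotents fixed by $S$.
\item $\ocl(\AP)=\ocl(\TOB)=\Eds$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The set $\AP$ contains $\FM$, and it is norm-closed because each $T_t$ is an isometry. Conversely, let $x\in\AP$ with $\norm x\le1$. By Lemma~\ref{l.nets}(a), Proposition~\ref{p.banach} applies to $T_Gx$ for every $\veps$. Together with Lemma~\ref{l.app}(a) it gives $y\in\FM$ with $\abs{x-y}\le4\veps$.

(b) Let $x\in\TOB$ with $\norm x\le1$. Apply Lemma~\ref{l.nets}(b) to $T_Gx$ and $\veps$, and then on the $n$th piece again with $\veps^2/(2n)$. The result is an invariant partition such that Proposition~\ref{p.banach} applies to $qT_Gx$ for each member $q$. Hence each $qx$ is within distance $4\veps$ of an element of $\FM$.

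Conversely, suppose that $q_n\abs{x-x_n}\le\veps$ with $x_n\in\FM$. As $q_n$ is fixed by $S$, we have $q_n\abs{T_tx-T_tx_n}\le\veps$ for all $t$. Using an $\veps$-net for $T_Gx_n$ we get $q_n\chi(T_Gx)\le2\veps$. So the condition implies $\chi(T_Gx)=0$. The last assertion follows from (a).

(c) By (b), every $x\in\TOB$ satisfies $\dist(x,\FM)=0$. Lemma~\ref{l.app}(b) shows that $\TOB\subseteq\Eds$, and the claim follows from $\FM\subseteq\AP\subseteq\TOB$.
\end{proof}

For Kaplansky--Hilbert modules, the implication (ii)$\Rightarrow$(i) below is the question raised in \cite[Rem.~3.8]{HK26}.

\begin{corollary}\label{c.main}
For a KB-dynamical system $(E;T)$ the following are equivalent.
\begin{enumerate}[(i)]
\item The system has discrete spectrum.
\item The system is compact.
\item The vectors with totally order-bounded orbit are order-dense in $E$.
\end{enumerate}
\end{corollary}

\begin{remark}
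Let $E=\mathrm L^2(\mathrm X|\mathrm Y)$ for a measure-preserving extension. Within $E$, the order-closure of a submodule equals its $\mathrm L^2$-closure \cite[Lemma~3.1]{HK26}, so Theorem~\ref{t.main}(c) recovers the equality of closures in \cite[Thm.~3.6]{HK26}. Part (a) says more: $f$ is conditionally almost periodic precisely if for each $\veps$ some $g\in\FM$ satisfies $\mathbb E_{\mathrm Y}\abs{f-g}^2\le\veps$ almost everywhere. If $\mathrm Y$ is ergodic, then by (b) this holds as soon as the orbit of $f$ is totally order-bounded.
\end{remark}

The remaining assertion of \cite[Thm.~3.6]{HK26} is of Egorov type: a vector in the discrete spectrum part falls into $\AP$ after multiplication by an idempotent of almost full measure. This has no counterpart for general KH-dynamical systems.

\begin{example}
Let $\B$ be the algebra of regular open subsets of $\N^\N$, let $S$ be trivial, and put $p_{k,n}:=\{\sigma\in\N^\N:\sigma(k)=n\}$. Let $H$ be the Hilbert sum of the spaces $H_{k,n}:=\CC^n$ for $k,n\in\N$, and let $G$ be the product of their unitary groups. Then $G$ acts on the order-completion $E$ of $\A\otimes H$. Choose unit vectors $e_{k,n}\in H_{k,n}$ and set
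\[ x:=\sum_k2^{-k}\sum_np_{k,n}\otimes e_{k,n}, \]
the inner sums being mixings. Theorem~\ref{t.main}(b), applied to the partitions into cylinder sets of a fixed length, shows that $x\in\TOB\subseteq\Eds$.

However, $px\notin\AP$ for every nonzero $p\in\B$. Indeed, $p$ contains a cylinder set, so there is $k$ with $pp_{k,n}\ne0$ for all $n$. On $pp_{k,n}$ the orbit of $px$ has $n$ elements at mutual distance $2^{-k}\sqrt2$. Since $n$ is arbitrary, this orbit has no $2^{-k-1}$-net.
\end{example}

\section{Weak Almost Periodicity}\label{s.wap}

The aim of this section is to find an invariant complement of $\Eds$ in the absence of an inner product.

The \textbf{dual} $E^*$ of a Kaplansky--Banach module consists of the bounded $\A$-linear maps $\phi=\dual{\cdot}{\phi}\colon E\to\A$. It is a Kaplansky--Banach module under $\abs\phi:=\sup_{\abs x\le1}\abs{\dual x\phi}$. If $(E;T)$ is a KB-dynamical system, then so is $E^*$ with the action determined by
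\[ \dual{T_tx}{T_t\phi}=S_t\dual x\phi. \]
By Lemma~\ref{l.hb}, the canonical map $E\to E^{**}$ preserves the lattice-norm. We regard $E$ as an invariant order-closed submodule of $E^{**}$. Each $x\in E$ determines a covariant seminorm on $E^*$ and a subset of $E^{**}$, namely
\[ \abs\phi_x:=\sup_{t\in G}\abs{\dual{T_tx}\phi},\qquad C_x:=\{z\in E^{**}:\abs{z(\phi)}\le\abs\phi_x\text{ for all }\phi\in E^*\}. \]

\begin{definition}
A vector $x\in E$ is \textbf{weakly almost periodic} if $C_x\subseteq E$. It is a \textbf{flight vector} if
\[ \inf_{t\in G}\,\max_{\phi\in F}\abs{\dual x{T_t\phi}}=0\qquad\text{for every nonempty finite }F\subseteq E^*. \]
The sets of these vectors are denoted by $\WAP$ and $\Efl$.
\end{definition}

For $\A=\CC$ these are the usual notions. By Krein's theorem the first says that $T_Gx$ is relatively weakly compact, and the second says that $0$ lies in the weak closure of $T_Gx$. If $E$ is \textbf{reflexive}, meaning $E=E^{**}$, then $\WAP=E$.

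We need a substitute for weak$^*$ compactness. Let $(W;T)$ be a KB-dynamical system. For nonempty $M\subseteq W^*$ define
\[ \wcl(M):=\Bigl\{v\in W^*:\inf_{u\in M}\max_{w\in F}\abs{\dual w{v-u}}=0\text{ for all nonempty finite }F\subseteq W\Bigr\}. \]
An inequality $\abs{\dual wu-a}\le b$ that holds for all $u\in M$ also holds on $\wcl(M)$.

Fix a real $r>0$. Let $\Xi$ be the set of pairs $(\omega,\xi)$, where $\omega\in\Om$ and $\xi\colon W\to\CC$ is linear with $\abs{\xi(w)}\le r\abs w(\omega)$ for all $w\in W$. By Tychonoff's theorem, $\Xi$ is a compact subset of $\Om\times\CC^W$. Write $\pi(\omega,\xi):=\omega$, and call $K\subseteq\Xi$ \textbf{full} if $\pi(K)=\Om$. The group acts by homeomorphisms on $\Om$ and on $\Xi$ through
\[ (S_t\lambda)(t\omega)=\lambda(\omega),\qquad t(\omega,\xi):=(t\omega,\xi\circ T_t^{-1}). \]
Each $v$ in the ball $W^*_r:=\{v\in W^*:\abs v\le r\}$ defines a continuous section $\hat v(\omega):=(\omega,\dual{\cdot}{v}(\omega))$ of $\pi$, and $t\hat v(\omega)=\widehat{T_tv}(t\omega)$. For $K\subseteq\Xi$ and $M\subseteq W_r^*$ put
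\[ \Gamma(K):=\{v\in W_r^*:\hat v(\Om)\subseteq K\},\qquad K_M:=\overline{\textstyle\bigcup_{u\in M}\hat u(\Om)}. \]

\begin{lemma}\label{l.sections}
\leavevmode
\begin{enumerate}[(a)]
\item If $K\subseteq\Xi$ is closed and full, then $\Gamma(K)\ne\emptyset$.
\item $\Gamma(K_M)\subseteq\wcl(M)$ for every nonempty $M\subseteq W_r^*$.
\item If $(M_i)_i$ is a downward directed family of nonempty subsets of $W_r^*$, then $\bigcap_i\Gamma(K_{M_i})\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Gleason's theorem \cite{Gle58}, a continuous surjection from a compact Hausdorff space onto an extremally disconnected one has a continuous right inverse. Let $\omega\mapsto(\omega,\xi_\omega)$ be one for $\pi|_K$, and put $\dual wv(\omega):=\xi_\omega(w)$. The map $v\colon W\to\A$ is $\A$-linear because $\abs{\lambda w-\lambda(\omega)w}(\omega)=0$ for $\lambda\in\A$. So $v\in\Gamma(K)$.

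(b) Let $v\in\Gamma(K_M)$, let $F\subseteq W$ be finite, and put $a:=\inf_{u\in M}\max_{w\in F}\abs{\dual w{v-u}}$. The closed condition $a(\omega)\le\max_{w\in F}\abs{\dual wv(\omega)-\xi(w)}$ holds on $\hat u(\Om)$ for all $u\in M$, hence on $K_M$. At the point $\hat v(\omega)$ it gives $a(\omega)=0$.

(c) The set $\bigcap_iK_{M_i}$ is full because the fibers of $\pi$ are compact. Now use (a).
\end{proof}

A seminorm $\rho$ on a submodule $V\subseteq W^*$ is \textbf{compatible} if every $\A$-linear map $f\colon V\to\A$ with $\abs{f(\cdot)}\le\rho$ is of the form $\dual w\cdot$ for some $w\in W$. For example, $x\in\WAP$ means that $\abs{\cdot}_x$ is compatible on $E^*$. The next result produces totally order-bounded orbits from weak compactness.

\begin{proposition}\label{p.core}
Let $V\subseteq W^*$ be an invariant order-closed submodule, and let $M\subseteq V$ be nonempty, bounded and invariant with $\wcl(M)\subseteq V$. Then $\wcl(M)$ contains a nonempty invariant set $M_0$ which is totally order-bounded for every covariant compatible seminorm on $V$.
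\end{proposition}

\begin{proof}
Choose $r$ with $M\subseteq W_r^*$. By compactness and Zorn's lemma, there is a minimal element $K$ among the closed, invariant, full subsets of $K_M$. By Lemma~\ref{l.sections}, $M_0:=\Gamma(K)$ is a nonempty invariant subset of $\wcl(M)$. In the rest of the proof $\pi$ is restricted to $K$, and topological notions refer to $K$ or to $\Om$.

Let $U\subseteq K$ be nonempty and open. By minimality, $K\setminus\bigcup_ttU$ is not full. By compactness there are thus a nonempty clopen set $O\subseteq\Om$ and $t_1,\dots,t_k\in G$ with
\begin{equation}\label{e.cover}
\pi^{-1}(O)\subseteq t_1U\cup\dots\cup t_kU.
\end{equation}
In particular $O\subseteq\bigcup_jt_j\pi(U)$, so the closed set $\pi(\overline U)$ has nonempty interior.

Let $\rho$ be covariant and compatible, and assume that $a:=\chi_\rho(M_0)\neq0$. Choose $\veps$ and a nonempty clopen set $\Om_1\subseteq[a>\veps]$. Note that $a$ is fixed by $S$.

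\step{Step 1: Tubes.}
Let $N:=\{w\in W:\abs{\dual wu}\le\rho(u)\text{ for all }u\in V\}$. For $u\in V$ consider the closed set
\[ Z(u):=\{(\omega,\xi)\in K:\abs{\xi(w)-\dual wu(\omega)}\le\veps\text{ for all }w\in N\}, \]
which we call a tube. As $N$ is invariant, $tZ(u)=Z(T_tu)$. By Lemma~\ref{l.hb} and compatibility, for each $u\in V$ there is $w\in N$ with $\dual wu=\rho(u)$. Consequently,
\begin{equation}\label{e.tube}
\hat v(\omega)\in Z(u)\iff\rho(v-u)(\omega)\le\veps\qquad(v\in M_0,\ u\in V,\ \omega\in\Om).
\end{equation}
No tube contains a nonempty open set $U\subseteq\pi^{-1}(\Om_1)$. For if $U\subseteq Z(u)$, take $O$ and $t_j$ as in \eqref{e.cover}. Then $\min_j\rho(v-T_{t_j}u)\le\veps$ on $O$ for all $v\in M_0$, so $a\le\veps$ on $O$. This is impossible since $O\subseteq\bigcup_jt_j\Om_1\subseteq[a>\veps]$.

\step{Step 2: Avoiding finitely many tubes.}
Let $Z$ be a finite union of tubes, and let $U$ be open with $\pi(\overline U)=\Om_1$. We claim that there is an open set $U'\subseteq U$ such that $\pi(\overline{U'})=\Om_1$ and $\pi(\overline{U'}\cap Z)$ is nowhere dense.

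Let $O\subseteq\Om_1$ be nonempty and clopen. The open set $U\cap\pi^{-1}(O)$ is nonempty, and by Step 1 it is not contained in $Z$. So there is a nonempty open set $Y$ with $\overline Y\subseteq(U\cap\pi^{-1}(O))\setminus Z$. The set $\pi(\overline Y)$ contains a nonempty clopen set $O'\subseteq O$. After intersecting $Y$ with $\pi^{-1}(O')$ we have $\pi(\overline Y)=O'$.

Now take a maximal family of nonempty open sets $Y_i$ with $\overline{Y_i}\subseteq U\setminus Z$ such that the sets $O_i:=\pi(\overline{Y_i})$ are clopen and pairwise disjoint. By the previous paragraph, $\bigcup_iO_i$ is dense in $\Om_1$. The set $U':=\bigcup_iY_i$ satisfies $\overline{U'}\cap\pi^{-1}(O_i)=\overline{Y_i}$ for all $i$, and so it has the claimed properties.

\step{Step 3: The contradiction.}
Let $(Q_n)_n$ be an increasing sequence of finite sets containing $0$ with union $\mathbb Q+\mathrm i\mathbb Q$. Starting from $U_0:=\pi^{-1}(\Om_1)$, we construct open sets $U_n$ and vectors $v_n\in M_0$ for $n\ge1$. Given $U_{n-1}$ and $v_1,\dots,v_{n-1}$, put
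\[ F_n:=\Bigl\{\sum_{j<n}c_jv_j:c_j\in Q_n\Bigr\},\qquad Z_n:=\bigcup_{u\in F_n}Z(u). \]
Step 2 gives an open set $U_n\subseteq U_{n-1}$ with $\pi(\overline{U_n})=\Om_1$ and $\pi(\overline{U_n}\cap Z_n)$ nowhere dense. Lemma~\ref{l.sections}(a), applied to $\overline{U_n}\cup\pi^{-1}(\Om\setminus\Om_1)$, gives $v_n\in M_0$ with $\hat v_n(\Om_1)\subseteq\overline{U_n}$.

By Lemma~\ref{l.sections}(c) there is $v\in\bigcap_n\Gamma(K_{\{v_j:j\ge n\}})$. Then $v\in M_0$ and $\hat v(\Om_1)\subseteq\overline{U_n}$ for all $n$. For $u\in F_n$, \eqref{e.tube} shows that $\rho(v-u)>\veps$ on a dense subset of $\Om_1$, so $\rho(v-u)\ge\veps$ on $\Om_1$. This inequality extends to all $u$ in the $\A$-linear span $L$ of the $v_j$, by approximating the values of the coefficients at each point of $\Om_1$.

Lemma~\ref{l.hb} and compatibility now provide $w\in W$ with $\dual wu=0$ for $u\in L$ and $\dual wv\ge\veps$ on $\Om_1$. But $v\in\wcl\{v_j:j\in\N\}$ by Lemma~\ref{l.sections}(b), which forces $\dual wv=0$.
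\end{proof}

This brings us to the second main result.

\begin{theorem}\label{t.jdlg}
Let $(E;T)$ be a KB-dynamical system in which $\WAP$ is order-dense, for instance one with $E$ reflexive. Then $\Efl$ is an invariant order-closed submodule and
\[ E=\Eds\oplus\Efl. \]
The associated projection $P$ onto $\Eds$ commutes with $T$ and satisfies $\abs{Px}\le\abs x$ for all $x\in E$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of all $\psi\in E^*$ whose orbit is totally order-bounded for each of the seminorms $\abs{\cdot}_x$, $x\in\WAP$. Let $\mathcal R_\perp:=\{z\in E:\dual z\psi=0\text{ for all }\psi\in\mathcal R\}$.

\step{Step 1: $\mathcal R_\perp\subseteq\Efl$.}
Let $\phi_1,\dots,\phi_k\in E^*$. Apply Proposition~\ref{p.core} with $W=E^k$, $V=W^*=(E^*)^k$ and $M$ the orbit of $(\phi_1,\dots,\phi_k)$. For $x\in\WAP$, the maximum of $\abs{\cdot}_x$ over the coordinates is a covariant compatible seminorm on $V$. Hence $\wcl(M)$ contains a tuple $(\psi_1,\dots,\psi_k)\in\mathcal R^k$. For $z\in\mathcal R_\perp$ this gives
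\[ \inf_t\max_j\abs{\dual z{T_t\phi_j}}=\inf_t\max_j\abs{\dual z{T_t\phi_j-\psi_j}}=0. \]

\step{Step 2: $\Efl\subseteq\mathcal R_\perp$.}
Let $z\in\Efl$, $\psi\in\mathcal R$ with $\abs\psi\le1$, and $x\in\WAP$. Apply Lemma~\ref{l.nets}(b) to $T_G\psi$ and $\abs{\cdot}_x$, and let $\phi_1,\dots,\phi_n$ be the resulting $\veps$-net for $q_nT_G\psi$. Then $\abs{\phi_j}\le1$, and by covariance $\min_j\abs{q_n\psi-T_t\phi_j}_x\le\veps$ for every $t$. It follows that
\[ q_n\abs{\dual z\psi}\le\veps+2\abs{z-x}+\max_j\abs{\dual z{T_t\phi_j}}\qquad(t\in G). \]
The last term has infimum $0$ over $t$. As $n$ and $\veps$ are arbitrary, $\abs{\dual z\psi}\le2\abs{z-x}$. Since $\dist(z,\WAP)=0$, we conclude that $\dual z\psi=0$.

Thus $\Efl=\mathcal R_\perp$ is an order-closed submodule. Its invariance is immediate from the definition of a flight vector.

\step{Step 3: $\abs y\le\abs{y+z}$ for $y\in\Eds$ and $z\in\Efl$.}
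The vectors $y$ satisfying the inequality form an order-closed set, so we may assume $y\in\FM$. Let $u_1,\dots,u_n$ be an $\veps$-net for $T_Gy$. By Lemma~\ref{l.hb} there are $\phi_j\in E^*$ with $\abs{\phi_j}\le1$ and $\dual{u_j}{\phi_j}=\abs{u_j}$. For all $t$ and $j$,
\[ \abs y\le\abs{y-T_tu_j}+\dual{T_tu_j}{T_t\phi_j}\le2\abs{y-T_tu_j}+\abs{y+z}+\abs{\dual z{T_t\phi_j}}. \]
Since $\min_j\abs{y-T_tu_j}\le\veps$, we get $\abs y\le2\veps+\abs{y+z}+\max_j\abs{\dual z{T_t\phi_j}}$. Take the infimum over $t$ and let $\veps\to0$.

\step{Step 4: Approximation on finite subsets of $\mathcal R$.}
Let $x\in\WAP$. The set $C:=C_x\subseteq E$ is bounded, invariant and closed under mixings. It contains $x$, and $\wcl(C)=C$ in $E^{**}$. We claim that for each nonempty finite $\Psi\subseteq\mathcal R$ and each $\veps$ the set
\[ M_{\Psi,\veps}:=\{y\in C\cap\Eds:\abs{\dual{x-y}\psi}\le5\veps\text{ for all }\psi\in\Psi\} \]
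is nonempty.

The invariant set $T_G\Psi$ is totally order-bounded for $\abs{\cdot}_x$. Choose $(q_n)_n$ by Lemma~\ref{l.nets}(b), fix $n$, and let $\phi_1,\dots,\phi_n$ be the $\veps$-net for $D:=q_nT_G\Psi$. Define seminorms on $E$ by
\[ \sigma(y):=\sup_{\phi\in D}\abs{\dual y\phi},\qquad\tau(y):=\max_j\abs{\dual y{\phi_j}}. \]
Then $\sigma$ is covariant, and the definition of $C$ gives
\begin{equation}\label{e.st}
\sigma(y-y')\le2\veps+\tau(y-y')\qquad(y,y'\in C).
\end{equation}
The image of $C$ in $\A^n$ under $(\phi_1,\dots,\phi_n)$ is bounded and closed under mixings. By Lemmas~\ref{l.rank}(a) and~\ref{l.nets}(a), there are $c_1,\dots,c_k\in C$ with $\min_i\tau(y-c_i)\le\veps$ for all $y\in C$. Using \eqref{e.st} for $y=T_t^{-1}x$ and applying $S_t$, we obtain
\begin{equation}\label{e.net}
\min_i\sigma(x-T_tc_i)\le3\veps\qquad(t\in G).
\end{equation}

Now apply Proposition~\ref{p.core} with $W=(E^*)^k$, $V=E^k$ and $M$ the orbit of $(c_1,\dots,c_k)$. Here $\wcl(M)\subseteq C^k\subseteq V$, and the lattice-norm of $V$ is compatible. So $\wcl(M)$ contains a tuple $(d_1,\dots,d_k)$ with all $d_i\in C\cap\TOB$. By Theorem~\ref{t.main}(c), $d_i\in\Eds$. From \eqref{e.st} and \eqref{e.net},
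\[ \min_i\sigma(x-d_i)\le5\veps+\inf_t\max_i\tau(T_tc_i-d_i)=5\veps. \]
Hence a suitable mixing $y_n$ of $d_1,\dots,d_k$ satisfies $\sigma(x-y_n)\le5\veps$. In particular, $q_n\abs{\dual{x-y_n}\psi}\le5\veps$ for $\psi\in\Psi$. The mixing $\sum_nq_ny_n$ lies in $M_{\Psi,\veps}$.

\step{Step 5: Conclusion.}
The sets $M_{\Psi,\veps}\subseteq C$ form a downward directed family. By Lemma~\ref{l.sections}, some $y\in E^{**}$ lies in all the sets $\wcl(M_{\Psi,\veps})$. Then $y\in C\subseteq E$ and $x-y\in\mathcal R_\perp=\Efl$. Every $\phi\in E^*$ that vanishes on $\Eds$ vanishes at $y$. So $\dist(y,\Eds)=0$ by Lemma~\ref{l.hb}, that is, $y\in\Eds$.

We have shown that $\Eds+\Efl$ contains the order-dense set $\WAP$. By Step 3 the sum is direct, and the components of an order-Cauchy net in it are order-Cauchy. Thus the sum is order-closed and equals $E$. The projection commutes with $T$ because both summands are invariant, and the estimate is Step 3.
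\end{proof}

\begin{corollary}
Under the hypothesis of Theorem~\ref{t.jdlg}, the system is compact if and only if $\Efl=\{0\}$. Moreover, exactly one of the following holds: every vector is a flight vector, or there is a nonzero invariant submodule of finite rank.
\end{corollary}

\begin{remark}
(1) Kaplansky--Hilbert modules are self-dual and hence reflexive. For them, Step 3 applied to the scalar multiples of $z$ shows that $\Efl\perp\Eds$. So the weakly mixing part $\Eds^\perp$ of \cite{EHK24} consists precisely of the flight vectors, in every KH-dynamical system.

(2) Let $G$ act by nonsingular transformations on a probability space $\mathrm Y$. Let $c$ be a strongly measurable cocycle with values in the group of linear isometries of a separable reflexive Banach space $X$. Then $(T_tf)(ty):=c(t,y)f(y)$ defines a KB-dynamical system on $E=\mathrm L^\infty(\mathrm Y;X)$ over $\mathrm L^\infty(\mathrm Y)$. Since $E^*=\mathrm L^\infty(\mathrm Y;X')$, the module is reflexive and Theorem~\ref{t.jdlg} applies.

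(3) The hypothesis of Theorem~\ref{t.jdlg} cannot be dropped, even for $\A=\CC$. The shift on $\ell^1(\mathbb Z)$ has $\Eds=\{0\}$, while the coordinates of each flight vector sum to zero.
\end{remark}

\appendix

\section{Background}\label{s.app}

We record the facts about modules used above. General references are \cite[Part~I]{EHK24}, \cite[Sec.~4 and App.~A]{HK26} and \cite{Kus00}.

A \textbf{Stone algebra} is an algebra $\A=\mathrm C(\Om)$ with $\Om$ compact, Hausdorff and extremally disconnected. Its real part is a Dedekind complete lattice. Its idempotents, which we identify with the clopen subsets of $\Om$, span a norm-dense subspace.

A \textbf{lattice-normed module} is a unital $\A$-module $E$ with a subadditive map $\abs{\cdot}\colon E\to\A_+$ that vanishes only at $0$ and satisfies $\abs{\lambda x}=\abs\lambda\abs x$ for $\lambda\in\A$. It is normed by $\norm x:=\norm{\,\abs x\,}_\infty$. A \textbf{seminorm} on $E$ is a subadditive map $\rho\colon E\to\A_+$ with $\rho(\lambda x)=\abs\lambda\rho(x)$ for $\lambda\in\A$ and $\rho\le c\abs{\cdot}$ for some constant $c$. We write $\dist(x,M):=\inf_{y\in M}\abs{x-y}$. A set is \textbf{$\A$-convex} if with $x,y$ it contains $\lambda x+(1-\lambda)y$ for all $\lambda\in\A$ with $0\le\lambda\le1$.

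A net $(x_\alpha)$ \textbf{order-converges} to $x$ if there is a net $(u_i)$ decreasing to $0$ in $\A_+$ such that, for each $i$, eventually $\abs{x_\alpha-x}\le u_i$. Order-Cauchy nets and order-closed sets are defined accordingly, and $\ocl(M)$ is the smallest order-closed set containing $M$. A \textbf{Kaplansky--Banach module} is an order-complete lattice-normed module. It is norm-complete, and its order-closed subsets are norm-closed.

A \textbf{partition of unity} is a disjoint family $(p_\alpha)$ in $\B$ with supremum $1$; zero members are allowed. Every family in $\B$ can be \textbf{disjointified}, that is, shrunk to a disjoint family with the same supremum \cite[Lemma~4.1]{HK26}. Given a partition of unity $(p_\alpha)$ and a bounded family $(x_\alpha)$ in a Kaplansky--Banach module, there is a unique $x$ with $p_\alpha x=p_\alpha x_\alpha$ for all $\alpha$. This \textbf{mixing} $x=\sum_\alpha p_\alpha x_\alpha$ is the order-limit of the finite partial sums. For bounded $M$, the set $\mix(M)$ of all mixings of elements of $M$ is closed under mixings. The minimum of finitely many real elements of $\A$ is a mixing of them.

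\begin{lemma}\label{l.app}
Let $E$ be a Kaplansky--Banach module, $M\subseteq E$ nonempty and $x\in E$.
\begin{enumerate}[(a)]
\item If $M$ is bounded and $\rho$ is a seminorm, then for each $\veps$ there is $y\in\mix(M)$ with $\rho(x-y)\le\inf_{z\in M}\rho(x-z)+\veps$. If instead $M$ is an order-closed submodule, there is $y\in M$ with $\abs{x-y}\le\dist(x,M)+\veps$.
\item If $x\in\ocl(M)$, then $\dist(x,M)=0$. If $M$ is $\A$-convex and $\dist(x,M)=0$, then $x$ is the order-limit of a net in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a$ be the infimum. The open sets $[\rho(x-z)<a+\veps]$, $z\in M$, have dense union, since otherwise $a+\veps p$ would be a lower bound for some nonzero $p\in\B$. Disjointify their closures to a partition of unity $(p_z)_z$ and put $y:=\sum_zp_zz$. The same argument works in the second case, because the family $(p_zz)_z$ in $M$ is then bounded.

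(b) The map $\dist(\cdot,M)$ is order-continuous, which gives the first claim. If $M$ is $\A$-convex, then $\{\abs{x-y}:y\in M\}$ is directed downwards by finite mixing. So $M$, directed by decreasing distance to $x$, is the required net.
\end{proof}

By (b), the order-closure of an $\A$-convex set is $\A$-convex and closed under bounded mixings, and the order-closure of a submodule is a submodule. We also use the following standard module form of the Hahn--Banach theorem.

\begin{lemma}\label{l.hb}
Let $\rho$ be a seminorm on a lattice-normed module $V$, let $L\subseteq V$ be a submodule and let $v\in V$. There is an $\A$-linear map $f\colon V\to\A$ with $\abs{f(\cdot)}\le\rho$, $f|_L=0$ and $f(v)=\inf_{u\in L}\rho(v-u)$.
\end{lemma}

\begin{proof}
The map $\rho_L(y):=\inf_{u\in L}\rho(y-u)$ is a seminorm. Its homogeneity is clear for invertible elements of $\A$, and these are norm-dense. The Hahn--Banach--Kantorovich theorem (see \cite{Kus00}) states that dominated extension holds for sublinear maps into Dedekind complete vector lattices. It gives a real-linear map $g$ from $V$ to the real part of $\A$ with $g\le\rho_L$ and $g(v)=\rho_L(v)$. For $p\in\B$ we have $\abs{g(py)}\le p\rho_L(y)$, and likewise for $1-p$, so $g(py)=pg(y)$. By density of step functions, $g(\lambda y)=\lambda g(y)$ for all real $\lambda\in\A$. Then $f(y):=g(y)-\mathrm ig(\mathrm iy)$ is $\A$-linear, and $\operatorname{Re}(\zeta f(y))=g(\zeta y)\le\rho_L(y)$ for all unimodular $\zeta\in\CC$. Hence $\abs{f(\cdot)}\le\rho_L$ and $f(v)=\rho_L(v)$.
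\end{proof}

A \textbf{Kaplansky--Hilbert module} is a Kaplansky--Banach module with $\abs x^2=(x|x)$ for an $\A$-valued inner product. A \textbf{suborthonormal system} is an orthogonal family of vectors $e$ with $\abs e\in\B$. The following facts are known, see \cite{Kap53} and \cite[Part~I]{EHK24}.
\begin{enumerate}[(1)]
\item Every order-closed submodule $L$ is the range of an orthogonal projection $P$, and $\dist(x,L)=\abs{x-Px}$. A submodule of rank at most $n$ has a suborthonormal basis of at most $n$ elements.
\item Every bounded $\A$-linear functional has the form $(\,\cdot\,|y)$, and the bounded $\A$-linear operators form a $C^*$-algebra.
\item Let $\HS(E)$ be the set of bounded $\A$-linear operators $A$ for which the sums $\sum_j\abs{Ae_j}^2$, taken over finite suborthonormal systems, are bounded. With $\abs A_{\HS}^2$ defined as their supremum, $\HS(E)$ is a Kaplansky--Hilbert module, and $\abs{Ax}\le\abs A_{\HS}\abs x$.
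\item Every pre-Hilbert module over $\A$ is order-dense in a Kaplansky--Hilbert module, its order-completion.
\end{enumerate}
Finally, a linear map $R$ from a pre-Hilbert module to a Kaplansky--Banach module with $\abs{Rx}\le S_t\abs x$, for a fixed $t\in G$, preserves order-Cauchy nets. By Lemma~\ref{l.app}(b) it extends uniquely to the order-completion with the same estimate.

\end{document}
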